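\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\gs}{\mathfrak{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bx}{\boldsymbol{x}}

\begin{document}

\title[TRIPLE CORRELATIONS: A SHORT PROOF]{Triple Correlations of a Divisor Sum Related to Primes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the theorem of Goldston and Y{\i}ld{\i}r{\i}m on the pair and triple correlations of the truncated von Mangoldt function. The same two lemmas also evaluate its mixed correlations with the primes.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the evaluation of the correlations of
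\begin{equation}
\Lambda_R(n)=\sum_{\substack{d\mid n\\ d\le R}}\mu(d)\log\frac Rd \qquad (n\ge1),
\end{equation}
a truncation of the von Mangoldt function $\Lambda(n)$. Both functions are taken to vanish for $n\le0$. Given distinct integers $\bj=(j_1,\dots,j_r)$ and positive integers $\ba=(a_1,\dots,a_r)$ with sum $k$, put
\begin{equation}
\mathcal S_k(N,\bj,\ba)=\sum_{n=1}^N\prod_{l=1}^r\Lambda_R(n+j_l)^{a_l}.
\end{equation}
When $r\ge2$ and $a_r=1$, the mixed correlation $\tilde{\mathcal S}_k(N,\bj,\ba)$ is the same sum with the last factor changed to $\Lambda(n+j_r)$. Both are governed by the Hardy--Littlewood singular series
\begin{equation}
\gs(\bj)=\prod_p\Big(1-\frac1p\Big)^{-r}\Big(1-\frac{\nu_p(\bj)}p\Big),
\end{equation}
where $\nu_p(\bj)$ counts the classes modulo $p$ that contain some $j_l$.

Goldston and Y{\i}ld{\i}r{\i}m \cite{GY1} evaluated these sums for $k\le3$ and applied them to gaps between primes. They sum over one variable at a time, carrying coprimality and divisibility conditions along, and each of the three kinds of triple correlation needs its own lengthy calculation. In \cite{GY3} they gave a second proof, the simplest previously known to us. It writes the main term as a $k$-fold Mellin integral, moves the contours in turn into the zero-free region of $\zeta(s)$, and collects the residues. Motohashi \cite{Mo} used a similar method for the sum without the weight $\log(R/d)$. Green and Tao \cite[Appendix D]{GT} avoid moving contours, but they do so by replacing the cutoff with a smooth one, which changes the sum.

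We prove the following form of the main theorem of \cite{GY1}.

\begin{theorem}\label{T1}
Let $k\ge1$ be fixed, and suppose that $a_l\le3$ for every $l$. For $N\ge1$, $R\ge16$ and $\max_l|j_l|\le R$ we have
\begin{equation}\label{main}
\mathcal S_k(N,\bj,\ba)=\bigg(\mathcal C_k(\ba)\gs(\bj)+O\Big(\frac{(\log\log R)^{2^k-k}}{\log R}\Big)\bigg)N(\log R)^{k-r}+O(R^k),
\end{equation}
where $\mathcal C_k(\ba)=c_{a_1}\cdots c_{a_r}$, with $c_1=c_2=1$ and $c_3=\frac34$.
\end{theorem}

Theorem 1.1 of \cite{GY1} is the case $k\le3$, with $\max_l|j_l|\ll R^\epsilon$, $R\gg N^\epsilon$ and an inner error term $o(1)$. Allowing larger $k$ costs nothing in our proof. The preprint \cite{GY3} states the asymptotic formula for all $\ba$, but some restriction is necessary: by Granville, Koukoulopoulos and Maynard \cite[Theorem 1.3]{GKM}, the main term for $\ba=(6)$ has order $N(\log R)^{14}$.

For the mixed correlations we need a level of distribution for the primes. Let
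\[
\mathcal E(N;q)=\max_{(b,q)=1}\bigg|\sum_{\substack{n\le N\\ n\equiv b\ (\mathrm{mod}\ q)}}\Lambda(n)-\frac N{\phi(q)}\bigg|,
\]
and let $0<\vartheta\le1$ be such that, for all fixed $\epsilon,A>0$,
\begin{equation}\label{BV}
\sum_{q\le N^{\vartheta-\epsilon}}\mathcal E(N;q)\ll\frac N{(\log N)^A}.
\end{equation}
The Bombieri--Vinogradov theorem \cite[Chapter 28]{Da} allows $\vartheta=\frac12$.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $r\ge2$ and $a_r=1$. If \eqref{BV} holds and $R\le N^{\frac{\vartheta}{k-1}-\epsilon}$, then
\begin{equation}
\tilde{\mathcal S}_k(N,\bj,\ba)=\bigg(\mathcal C_k(\ba)\gs(\bj)+O\Big(\frac{(\log\log R)^{2^k-k}}{\log R}\Big)\bigg)N(\log R)^{k-r}.
\end{equation}
\end{theorem}

This contains Theorem 1.4 of \cite{GY1}. Thus both correlation formulas used for the applications to primes in that paper are proved here.

Our proof has two steps. A single Dirichlet convolution removes all the coprimality and divisibility conditions, and produces $\gs(\bj)$. What remains is three sums that do not involve the shifts. Two are immediate. The third reduces, by partial summation and M\"obius inversion, to
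\[
3\int_0^1\min(t,1-t)\,dt=\frac34 .
\]
There is no contour integration, and neither small primes nor the vanishing of $\gs(\bj)$ need separate treatment. Apart from Mertens' estimates, the only result quoted in the proof of Theorem \ref{T1} is the classical prime number theorem \cite[\S6.2]{MV}, in the form
\begin{equation}\label{PNT}
m(x):=\sum_{d\le x}\frac{\mu(d)}d\ll\frac1{(\log 2x)^3}\qquad(x\ge1).
\end{equation}
Some such input is unavoidable, since the case $k=1$ of the theorem already implies that $\zeta(1+it)\neq0$.

\bigskip
\textit{Notation.} We write $L=\log R$ and $\log_+x=\max(\log x,0)$. Summation variables are positive integers unless otherwise indicated, $p$ is a prime, and $\tau$ is the divisor function. Implied constants may depend on $k$, and in Theorem \ref{T2} also on $\vartheta$ and $\epsilon$.

\section{Lemmas}

Let $h_1,\dots,h_k$ be the list formed by writing $j_1,\dots,j_r$ in order, with $j_l$ repeated $a_l$ times. We call $B_l=\{i:h_i=j_l\}$ a \emph{block}. For $\bd=(d_1,\dots,d_k)$, let $\delta(\bd)$ be the density of the integers $n$ with $d_i\mid n+h_i$ for all $i$, and put
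\begin{equation}
f(\bd)=\mu(d_1)\cdots\mu(d_k)\,\delta(\bd).
\end{equation}
We compare $f$ with the functions $z_a$ of $a$ variables defined by
\begin{equation}\label{z}
\sum_{d_1,\dots,d_a}\frac{z_a(d_1,\dots,d_a)}{d_1^{s_1}\cdots d_a^{s_a}}
=\prod_{\varnothing\ne I\subseteq\{1,\dots,a\}}\zeta\Big(1+\sum_{i\in I}s_i\Big)^{(-1)^{|I|}}\qquad(s_i>0).
\end{equation}

\begin{lemma}\label{L1}
There is a function $g$ of $k$ variables such that
\begin{equation}\label{conv}
f(\bd)=\sum_{e_1\mid d_1,\,\dots,\,e_k\mid d_k}g(\be)\prod_{l=1}^rz_{a_l}\big((d_i/e_i)_{i\in B_l}\big)
\end{equation}
and
\begin{equation}\label{g}
\sum_{\be}g(\be)=\gs(\bj),\qquad
\sum_{\be}|g(\be)|\log(2e_1\cdots e_k)\ll(\log L)^{2^k-k}.
\end{equation}
\end{lemma}

The factorization of the Euler product behind this lemma, and the way the primes dividing the differences of the shifts are bounded, come from the contour integral proofs \cite{GY3,GY4,Mo}. The authors of \cite{GY3} credit that approach to suggestions of Sarnak and Friedlander and to joint work with Conrey and Farmer. We apply the factorization to the coefficients instead. This is the classical convolution method (see \cite{To} for several variables), used together with Rankin's trick.

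Next, for $x_1,\dots,x_a>0$ define
\begin{equation}
U_a(x_1,\dots,x_a)=\sum_{d_1,\dots,d_a}z_a(d_1,\dots,d_a)\prod_{i=1}^a\log_+\frac{x_i}{d_i}.
\end{equation}

\begin{lemma}\label{L2}
Let $1\le a\le3$, let $e_1,\dots,e_a\ge1$ be real, and put $E=\log(2e_1\cdots e_a)$. Then
\begin{equation}\label{U}
U_a\Big(\frac R{e_1},\dots,\frac R{e_a}\Big)=c_aL^{a-1}+O(EL^{a-2}).
\end{equation}
\end{lemma}

The case $a=2$ is Selberg's diagonalization without the coprimality conditions; compare Graham \cite{Gr}. For $a=3$ our variables $u,v,w,y$ correspond to those of \cite[\S9]{GY1}, but we have not found the argument that evaluates the sum elsewhere.

\section{Proof of the Lemmas}

\emph{Proof of Lemma \ref{L1}.}
Write $X_i=p^{-s_i}$ and $X_I=\prod_{i\in I}X_i$. Let $\mathcal I$ be the family of non-empty sets $I\subseteq\{1,\dots,k\}$ on which the $h_i$ are all equal. Let $\mathcal I_p\supseteq\mathcal I$ be the family of non-empty sets on which they are all congruent modulo $p$. By the Chinese remainder theorem, the Dirichlet series of $f$ has an Euler product with factors
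\begin{equation}\label{F}
F_p=1+\frac1p\sum_{I\in\mathcal I_p}(-1)^{|I|}X_I
=\frac1p\sum_{n\bmod p}\ \prod_{i:\,p\mid n+h_i}(1-X_i).
\end{equation}
Define $g$ to be the multiplicative function with Euler factors
\begin{equation}\label{G}
G_p=F_p\prod_{I\in\mathcal I}\Big(1-\frac{X_I}p\Big)^{(-1)^{|I|}}.
\end{equation}
Since $\mathcal I$ consists of the non-empty subsets of the blocks, \eqref{conv} follows from \eqref{z}.

Put $\eta=1/(4k\log L)$, so that $k\eta\le\frac14$. For a power series $P$ in $X_1,\dots,X_k$, let $\|P\|$ be the sum of the absolute values of its terms at $X_1=\dots=X_k=p^\eta$. Then $\|PQ\|\le\|P\|\,\|Q\|$ and $\|X_I/p\|\le p^{k\eta-1}\le p^{-3/4}$. When \eqref{G} is expanded in powers of the quantities $X_I/p$, the linear terms with $I\in\mathcal I$ cancel. Hence
\[
\|G_p\|\le1+|\mathcal I_p\setminus\mathcal I|\,p^{k\eta-1}+O(p^{-3/2}).
\]
The family $\mathcal I_p\setminus\mathcal I$ contains no singletons, so it has at most $2^k-k-1$ members. It is empty unless $p$ divides $\Delta=\prod_{l<l'}|j_l-j_{l'}|$. As $\Delta$ has $O(L)$ prime factors and $L^{k\eta}\ll1$, Mertens' estimates give
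\[
\sum_{p\mid\Delta}p^{k\eta-1}\le\sum_{p\le L}\frac1p\Big(1+O\Big(\frac{\log p}{\log L}\Big)\Big)+O(L\cdot L^{k\eta-1})=\log\log L+O(1).
\]
Therefore
\begin{equation}\label{Rankin}
\sum_{\be}|g(\be)|(e_1\cdots e_k)^\eta=\prod_p\|G_p\|\ll(\log L)^{2^k-k-1}.
\end{equation}
Since $\log2x\ll x^\eta/\eta$ for $x\ge1$, this proves the bound in \eqref{g}.

By absolute convergence, $\sum g(\be)=\prod_pG_p(1,\dots,1)$. The second form of \eqref{F} gives $F_p(1,\dots,1)=1-\nu_p(\bj)/p$. The signs $(-1)^{|I|}$ add up to $-1$ in each block, so the product in \eqref{G} becomes $(1-1/p)^{-r}$. Thus $\sum g(\be)=\gs(\bj)$. \qed

\bigskip
\emph{Proof of Lemma \ref{L2}.}
Let
\[
M(x)=\sum_d\frac{\mu(d)}d\log_+\frac xd=\int_0^xm(t)\frac{dt}t .
\]
Both $m$ and $M$ vanish for $x<1$. For $s>0$ we have $\int_1^\infty m(t)t^{-s-1}\,dt=1/(s\zeta(1+s))$. Letting $s\to0$ and using \eqref{PNT}, we obtain
\begin{equation}\label{M}
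\int_1^\infty m(t)\frac{dt}t=1,\qquad M(x)=1+O\Big(\frac1{(\log2x)^2}\Big)\quad(x\ge1).
\end{equation}
We also have, for $x\ge1$,
\begin{equation}\label{two}
\sum_{w\le x}\frac1w\,m\Big(\frac xw\Big)=1,\qquad
\sum_{w\le x}\frac1{w(\log(2x/w))^2}\ll1.
\end{equation}
The first sum equals $\sum_{n\le x}n^{-1}\sum_{d\mid n}\mu(d)$, and the second is bounded by splitting it into dyadic ranges.

Since $U_1=M$, the case $a=1$ follows from \eqref{M} if $e_1\le\sqrt R$. Otherwise $E\gg L$, and it follows from $M\ll1$.

For $a=2$, equations \eqref{z}, \eqref{M} and \eqref{two} give, for all $x_1,x_2>0$,
\begin{equation}\label{U2}
U_2(x_1,x_2)=\sum_u\frac1uM\Big(\frac{x_1}u\Big)M\Big(\frac{x_2}u\Big)=\log_+\min(x_1,x_2)+O(1).
\end{equation}
At $x_i=R/e_i$ this is $L+O(E)$, as required.

For $a=3$, equation \eqref{z} gives
\[
U_3(\bx)=\sum_y\frac{\mu(y)}yV\Big(\frac{\bx}y\Big),\qquad
V(\bx)=\sum_{u,v,w}\frac1{uvw}M\Big(\frac{x_1}{vw}\Big)M\Big(\frac{x_2}{uw}\Big)M\Big(\frac{x_3}{uv}\Big).
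\]
Let $W_i$ be the sum $V$ with its $i$-th factor $M$ replaced by $m$. The function $t\mapsto V(\bx/t)$ is continuous and piecewise smooth, and vanishes for large $t$. Its derivative is $-t^{-1}(W_1+W_2+W_3)(\bx/t)$. Partial summation over $y$ therefore gives
\begin{equation}\label{U3}
U_3(\bx)=\int_1^\infty m(t)\,(W_1+W_2+W_3)\Big(\frac{\bx}t\Big)\frac{dt}t .
\end{equation}

We now evaluate $W_1$ at $x_i=R/e_i$. Summing first over $u$, we have
\[
W_1(\bx)=\sum_{v\le x_1}\frac1v\sum_{w\le x_1/v}\frac1w\,m\Big(\frac{x_1}{vw}\Big)\,U_2\Big(\frac{x_2}w,\frac{x_3}v\Big).
\]
In this sum $1\le v\le R$, and
\[
\frac{x_2}w=v\cdot\frac{x_1}{vw}\cdot\frac{e_1}{e_2},\qquad\frac{x_3}v=\frac Rv\cdot\frac1{e_3}.
\]
The main term in \eqref{U2} is a Lipschitz function of the logarithms of its arguments, so
\[
U_2\Big(\frac{x_2}w,\frac{x_3}v\Big)=\log\min\Big(v,\frac Rv\Big)+O\Big(E\log\frac{2x_1}{vw}\Big).
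\]
The main term here does not depend on $w$. By \eqref{PNT} and the two parts of \eqref{two}, the sum over $w$ is thus $\log\min(v,R/v)+O(E)$. Extending the sum over $v$ from $v\le R/e_1$ to $v\le R$ costs $O(EL)$, and we find that
\begin{equation}\label{W}
\begin{split}
W_1(\bx)&=\sum_{v\le R}\frac1v\log\min\Big(v,\frac Rv\Big)+O(EL)\\
&=\int_0^L\min(t,L-t)\,dt+O(EL)=\frac{L^2}4+O(EL).
\end{split}
\end{equation}
This holds for all $e_1,e_2,e_3\ge1$, and by symmetry it holds for $W_2$ and $W_3$ as well. Replacing $\bx$ by $\bx/t$ replaces $E$ by $E+3\log t$. Hence, by \eqref{U3}, \eqref{M} and \eqref{PNT},
\[
U_3(\bx)=\int_1^\infty m(t)\Big(\frac34L^2+O\big((E+\log t)L\big)\Big)\frac{dt}t=\frac34L^2+O(EL).
\]
This proves the lemma. \qed

\section{Proof of Theorem \ref{T1}}

By \eqref{conv},
\begin{equation}\label{T}
T:=\sum_{\bd}f(\bd)\prod_{i=1}^k\log_+\frac R{d_i}
=\sum_{\be}g(\be)\prod_{l=1}^rU_{a_l}\big((R/e_i)_{i\in B_l}\big).
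\end{equation}
For every $\be$, the product on the right is
\begin{equation}\label{prod}
\mathcal C_k(\ba)L^{k-r}\Big(1+O\Big(\frac{\log(2e_1\cdots e_k)}L\Big)\Big).
\end{equation}
Indeed, if all $e_i\le R$, then $\log(2e_1\cdots e_k)\ll L$ and we multiply the estimates of Lemma \ref{L2}. If some $e_i>R$, then the product vanishes and $\log(2e_1\cdots e_k)>L$. Summing over $\be$ by \eqref{g}, we get
\begin{equation}\label{Tasymp}
T=\bigg(\mathcal C_k(\ba)\gs(\bj)+O\Big(\frac{(\log L)^{2^k-k}}L\Big)\bigg)L^{k-r}.
\end{equation}

It remains to pass from $T$ to $\mathcal S_k$. Let $J$ be the interval of integers $1\le n\le N$ for which every $n+h_i$ is positive, so that $|J|=N+O(R)$. The conditions $d_i\mid n+h_i$ define at most one residue class modulo $[d_1,\dots,d_k]$, and so they hold for $|J|\delta(\bd)+O(1)$ elements of $J$. Expanding each $\Lambda_R$ and using $\sum_{d\le R}\log(R/d)\le R$, we obtain
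\[
\mathcal S_k(N,\bj,\ba)=|J|\,T+O(R^k)=NT+O(R|T|+R^k).
\]
Finally $T\ll R^{k-1}$. For $k=1$ this holds because $T=M(R)$, and for $k\ge2$ it follows from \eqref{Tasymp} and \eqref{g}. This proves Theorem \ref{T1}. \qed

\bigskip
The error term can be sharpened in two cases. If $r=1$, then $\Delta=1$ and we may take $\eta=1/(4k)$, which removes the power of $\log\log R$. If every $a_l=1$, we may use the classical bound $m(x)\ll\exp(-c\sqrt{\log x})$ in \eqref{M}. By \eqref{Rankin} the terms of \eqref{T} with $e_1\cdots e_k>\sqrt R$ contribute $O(R^{-\eta/2}(\log L)^{2^k})$, and so $T=\gs(\bj)+O(\exp(-c'\sqrt L))$ for some $c'>0$. With \eqref{main}, this recovers the quantitative estimates of \cite[Theorem 6.1]{GY1} too, up to the constant in the exponent. We do not compute the lower order terms found in \cite{GY3}.

\section{Mixed Correlations}

We now prove Theorem \ref{T2}. Here $B_r=\{k\}$ and $Q:=R^{k-1}\le N^{\vartheta-\epsilon}$. For squarefree $d_1,\dots,d_{k-1}\le R$ put $q=[d_1,\dots,d_{k-1}]\le Q$. Among the classes $n\bmod q$ with $(n+h_k,q)=1$, let $\tilde\delta(\bd)$ be the proportion that satisfy $d_i\mid n+h_i$ for all $i<k$. It equals $1/\phi(q)$ or $0$, and
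\[
\sum_{\substack{n\in J\\ d_i\mid n+h_i\ (i<k)}}\Lambda(n+h_k)=N\tilde\delta(\bd)+O\Big(\mathcal E(N;q)+\frac Qq\log^2N\Big).
\]
The last term accounts for the $O(R)$ integers by which $J+h_k$ differs from $[1,N]$ at each end, and for the powers of primes dividing $q$. Each $q$ arises from at most $\tau(q)^{k-1}$ vectors $\bd$. Hence
\begin{equation}\label{mixed}
\tilde{\mathcal S}_k(N,\bj,\ba)=N\tilde T+O\bigg(L^{k-1}\sum_{q\le Q}\tau(q)^{k-1}\Big(\mathcal E(N;q)+\frac Qq\log^2N\Big)\bigg),
\end{equation}
where
\[
\tilde T=\sum_{d_1,\dots,d_{k-1}}\tilde\delta(\bd)\prod_{i<k}\mu(d_i)\log_+\frac R{d_i}.
\]
We have $\mathcal E(N;q)\ll N(\log N)/q$, and $\sum_{q\le Q}\tau(q)^b/q\ll(\log Q)^{2^b}$ for each fixed integer $b\ge0$. By Cauchy's inequality and \eqref{BV}, the error in \eqref{mixed} is therefore $O(N/\log N)$.

The function $\mu(d_1)\cdots\mu(d_{k-1})\tilde\delta(\bd)$ is multiplicative. By \eqref{F}, its Euler factors are
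\[
\frac1{p-1}\sum_{\substack{n\bmod p\\ p\nmid n+h_k}}\ \prod_{i<k:\,p\mid n+h_i}(1-X_i)=\Big(1-\frac1p\Big)^{-1}F_p(X_1,\dots,X_{k-1},1).
\]
Here $(1-1/p)^{-1}$ is the factor $I=\{k\}$ of \eqref{G} at $X_k=1$. So the Dirichlet series of this function is that of $g$ at $s_k=0$, multiplied by the series \eqref{z} for the first $r-1$ blocks. In place of \eqref{T} we thus have
\[
\tilde T=\sum_{e_1,\dots,e_k}g(\be)\prod_{l=1}^{r-1}U_{a_l}\big((R/e_i)_{i\in B_l}\big).
\]
Since $a_r=1$ and $c_1=1$, the product is again given by \eqref{prod}. Therefore \eqref{Tasymp} holds for $\tilde T$, and Theorem \ref{T2} follows from \eqref{mixed}. \qed

\begin{thebibliography}{99}

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, New York, 2000.

\bibitem{GY1} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Higher correlations of divisor sums related to primes I: triple correlations}, Integers \textbf{3} (2003), A5; arXiv:math/0111212. Our references follow the arXiv version.

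\bibitem{GY3} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Higher correlations of divisor sums related to primes III: $k$-correlations}, arXiv:math/0209102.

\bibitem{GY4} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Small gaps between primes I}, arXiv:math/0504336.

\bibitem{Gr} S. Graham, \emph{An asymptotic estimate related to Selberg's sieve}, J. Number Theory \textbf{10} (1978), 83--94.

\bibitem{GKM} A. Granville, D. Koukoulopoulos and J. Maynard, \emph{Sieve weights and their smoothings}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021); arXiv:1606.06781.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{Mo} Y. Motohashi, \emph{A multiple sum involving the M\"obius function}, arXiv:math/0310064.

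\bibitem{To} L. T\'oth, \emph{Multiplicative arithmetic functions of several variables: a survey}, arXiv:1310.7053.

\end{thebibliography}

\end{document}
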